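# The Exact Scope of First-Order Loop Formulas

Claude

*Autonomous unpublished manuscript*

## Abstract

Lee and Meng characterized the stable models of a first-order sentence by a second-order quantifier over loops and unbounded sets, and showed that first-order loop formulas can replace this quantifier when the sentence is bounded. We replace their sufficient condition by necessary and sufficient ones. For an arbitrary sentence, we prove that its stable models remain first-order expressible under the addition of facts, possibly indefinite, iff they are described by finitely many loop formulas of definable sets, with the same sets serving for all facts. These sets may be infinite and need not be loops. We also determine when finite sets suffice, prove a converse of the theorem on bounded sentences, and refute and repair its published variant for Clark's equational theory. Finally, we show that no sound and effective system of axioms captures every sentence whose stable models are first-order expressible.

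## 1. Introduction

Lin and Zhao (2004) showed that a model of a propositional logic program is stable (Gelfond & Lifschitz, 1988) exactly when each loop contained in it is supported from outside. The formulas expressing this requirement, called loop formulas, reduce stable models to classical logic. They were carried over to arbitrary propositional formulas by Ferraris, Lee, and Lifschitz (2006), and to programs with variables by Chen, Lin, Wang, and Zhang (2006).

In the first-order stable model semantics (Ferraris, Lee, & Lifschitz, 2011), the stable models of a sentence $F$ are defined by a second-order sentence $\mathrm{SM}[F]$, and such a reduction is not always possible. The main theorem of Lee and Meng (2011) explains why. It says that $\mathrm{SM}[F]$ requires external support for all loops, including infinite ones, and for certain other infinite sets, called unbounded. If no path in the dependency graph visits infinitely many true atoms, in which case $F$ is called bounded, only finite loops remain, and their loop formulas are first-order. Lee and Meng point out that boundedness is not necessary for this.

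Two questions are left. When can the second-order quantifier be eliminated? And when it can, are loop formulas enough to eliminate it? Consider the rule

$$p(x)\leftarrow p(y),\ x<y, \tag{1}$$

where $<$ is a given transitive relation. Over the natural numbers, the model in which $p$ holds everywhere satisfies the loop formulas of all loops but is not stable. Nevertheless, one first-order formula tests stability, namely the loop formula of the *definable* set consisting of $p(w)$ and the true atoms above it. The same set works if we add facts to (1), even indefinite facts such as $\exists x(q(x)\wedge p(x))$.

Insensitivity to facts is also a feature of Lee and Meng's theorem, since facts contribute no edges to the dependency graph. We show that, with this feature retained, both questions have exact answers for arbitrary sentences.

- The stable models of $F$ are first-order expressible under all additions of facts, by any means, iff finitely many loop formulas of definable sets express them. It suffices to test one fixed sentence representing facts. This is our main theorem (Theorem 1).
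- Loop formulas of finite sets suffice under all additions of facts iff every unfounded set includes an unfounded loop whose size is below a uniform bound (Theorem 2). This is strictly weaker than boundedness.
- If $F$ is not bounded, then some sentence whose dependencies are among those of $F$ has no first-order description at all (Theorem 3). Thus boundedness cannot be weakened by looking at the dependency graph alone.
- The strongest conceivable statement, that $\mathrm{SM}[F]$ is first-order expressible only if it follows from $F$ and its own loop formulas, is false. It fails for every sound and effective notion of a loop formula (Theorem 4).

Section 2 reviews the background. Sections 3–6 present the four theorems in this order, and Section 7 discusses related work. The longer proofs are in Appendix A.

## 2. Review of Stable Models and Loop Formulas

We follow Lee and Meng (2011), allowing extensional predicates from the start. We use standard facts of model theory (Chang & Keisler, 1990), also in their many-sorted form.

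### 2.1 Stable Models and Unfounded Sets

Fix a countable signature $\sigma$ and a list $\mathbf p=(p_1,\dots,p_n)$ of *intensional* predicate constants. All other predicate constants are *extensional*. Throughout, $F$ is a sentence of $\sigma$ in which distinct quantifiers bind distinct variables, and $\Gamma$ is a possibly empty set of sentences of $\sigma$, read classically as background assumptions. We treat $\neg G$ as $G\to\bot$.

For a list $\mathbf u$ of predicate variables matching $\mathbf p$, the formula $\mathit{NSES}_F(\mathbf u)$ is defined recursively:

- $\mathit{NSES}_{p_i(\mathbf t)}(\mathbf u)=p_i(\mathbf t)\wedge\neg u_i(\mathbf t)$, and other atomic formulas are unchanged;
- $\mathit{NSES}$ commutes with $\wedge,\vee,\forall,\exists$;
- $\mathit{NSES}_{G\to H}(\mathbf u)=(\mathit{NSES}_G(\mathbf u)\to \mathit{NSES}_H(\mathbf u))\wedge(G\to H)$.

By induction, $\mathit{NSES}_G(\mathbf u)$ entails $G$. Hence $\mathit{NSES}_{\neg G}(\mathbf u)$ is equivalent to $\neg G$.

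The formula $\mathbf u\le\mathbf p$ says that each $u_i$ is included in $p_i$, and $\mathit{Nonempty}(\mathbf u)$ says that some $u_i$ is nonempty. Let $\mathit{Unf}_F(\mathbf u)$ stand for

$$(\mathbf u\le\mathbf p)\wedge \mathit{Nonempty}(\mathbf u)\wedge \mathit{NSES}_F(\mathbf u).$$

Then $\mathrm{SM}[F]$, with $\mathbf p$ intensional, is equivalent to

$$F\wedge\neg\exists\mathbf u\,\mathit{Unf}_F(\mathbf u) \tag{2}$$

(Lee & Meng, 2011, Proposition 2). This is the definition of Ferraris et al. (2011) with $\mathbf u$ replaced by its complement in $\mathbf p$, so the reader may take (2) as the definition.

For an interpretation $I$, let $\mathit{At}(I)$ be the set of true intensional atoms $p_i(\boldsymbol\xi)$, where $\boldsymbol\xi$ is a tuple of elements of the universe. We identify sets of atoms with values of $\mathbf u$. A set $Y$ is *unfounded* for $F$ in $I$ if $I\models \mathit{Unf}_F(Y)$. Unfounded sets are thus nonempty subsets of $\mathit{At}(I)$, they exist only in models of $F$, and a model is stable iff it has none. A set is unfounded for $F\wedge G$ iff it is unfounded for both $F$ and $G$.

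A *disjunctive program* is a finite set of rules $A\leftarrow B,N$, where $A$ is a disjunction of intensional atoms, $B$ is a conjunction of intensional atoms, and intensional predicates occur in $N$ only under negation. It is identified with the conjunction of the universal closures of its rules. In a model $I$ of a program, a nonempty $Y\subseteq \mathit{At}(I)$ is unfounded iff every ground instance whose body is true and whose part $B$ is disjoint from $Y$ has a true head atom outside $Y$.

### 2.2 Loops and Boundedness

An occurrence in a formula is *positive* if it lies in the antecedents of an even number of implications, and *strictly positive* if it lies in none. A formula is *negative* if no predicate constant occurs strictly positively in it. An atom $P$ *depends on* an atom $Q$ in $F$ if, for some strictly positive occurrence of an implication $G\to H$ in $F$, the atom $P$ occurs strictly positively in $H$ and $Q$ occurs positively in $G$ outside all negative subformulas of $G$.

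The *dependency graph* of $F$ w.r.t. $I$ has vertex set $\mathit{At}(I)$. Its edges are the pairs of vertices obtained by evaluating the arguments of such a pair $(P,Q)$ under an assignment to the variables. Paths may repeat vertices; a path that does not is *simple*. A *loop* is a nonempty set of vertices inducing a strongly connected subgraph. A nonempty set $Y$ of vertices is *unbounded* if every loop $Z\subseteq Y$ has an edge to $Y\setminus Z$. The sentence $F$ is *bounded w.r.t.* $I$ if no path visits infinitely many vertices.

Theorem 3 of Lee and Meng (2011) states that a model of $F$ is stable iff no loop and no unbounded set is unfounded. Their Theorem 2 states that finite loops suffice if $F$ is bounded w.r.t. the model. Both rest on the following lemma, which we apply with the variables for extensional predicates taken to be empty.

**Lemma 1** *(Lee & Meng, 2011, Lemma 11) If $Y$ is unfounded for $F$, and $Z$ is a nonempty subset of $Y$ with no edge to $Y\setminus Z$, then $Z$ is unfounded for $F$.*

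**Lemma 2** *Every minimal unfounded set is a loop. If the dependency graph has no infinite simple path, then every unfounded set includes an unfounded loop.*

**Proof**. Let $Y$ be unfounded. For $a\in Y$, the set $R(a)$ of vertices reachable from $a$ within $Y$ is unfounded by Lemma 1. If $R(a)$ is minimal among these sets, it is a loop. This proves the first claim.

If none of these sets is minimal, choose $R(a_0)\supsetneq R(a_1)\supsetneq\cdots$ and concatenate paths within $Y$ from $a_j$ to $a_{j+1}$. A vertex on the $j$-th piece reaches $a_{j+1}$, so it is not in $R(a_{j+2})$. Each vertex therefore occurs finitely often, and erasing cycles gives an infinite simple path. □

By $\mathit{LF}^k_F$ we denote a first-order sentence saying that no set of at most $k$ atoms is unfounded for $F$. It can be taken to be the conjunction of Lee and Meng's loop formulas of the sets of at most $k$ intensional atoms with pairwise distinct variables. We say that *finite loop formulas capture* $F$ if $\mathrm{SM}[F]$ is equivalent under $\Gamma$ to $\{F,\mathit{LF}^1_F,\mathit{LF}^2_F,\dots\}$.

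### 2.3 First-Order Expressibility

Let $H$ be a sentence of a signature extending $\sigma$. We call $\mathrm{SM}[H]$ *expressible* if there is a set $\Theta$ of first-order sentences such that an interpretation satisfying $\Gamma$ is a stable model of $H$ iff it can be expanded to a model of $\Theta$. The set $\Theta$ may be infinite and may use auxiliary predicate and function constants. By a standard argument, neither freedom helps.

**Lemma 3** *If $\mathrm{SM}[H]$ is expressible, then it is equivalent under $\Gamma$ to one first-order sentence without auxiliary constants. In particular, the stable models of $H$ satisfying $\Gamma$ are closed under ultraproducts.*

**Proof**. Treat $\mathbf u$ as new constants. Then $\Gamma\cup\Theta$ entails $H\wedge\neg \mathit{Unf}_H(\mathbf u)$. By compactness, $\bigwedge\Theta_0$ entails $\bigwedge\Gamma_0\to (H\wedge\neg \mathit{Unf}_H(\mathbf u))$ for some finite $\Theta_0\subseteq\Theta$ and $\Gamma_0\subseteq\Gamma$. A Craig interpolant of this entailment is the required sentence. □

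## 3. Loop Formulas of Definable Sets

### 3.1 Contexts

A *context* is a sentence in which every occurrence of an intensional predicate is strictly positive or lies under negation. Its signature may extend $\sigma$ by new sorts, function constants and extensional predicates. Facts, disjunctive and existential facts, choice formulas and constraints are contexts. Adding a context to $F$ does not change the dependency graph.

**Lemma 4** *If $Y$ is unfounded for a context $G$, then so is every nonempty subset of $Y$.*

**Proof**. Up to equivalence, $\mathit{NSES}$ leaves unchanged any formula whose intensional predicates all lie under negation. By induction, $\mathit{NSES}_G(\mathbf u)$ is therefore equivalent to the result of replacing each strictly positive occurrence of $p_i(\mathbf t)$ in $G$ by $p_i(\mathbf t)\wedge\neg u_i(\mathbf t)$. This formula remains true when $\mathbf u$ decreases. □

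Two contexts play a special role. The first, $D$, represents an arbitrary set of definite facts:

$$\bigwedge_i\forall\mathbf x_i\,(d_i(\mathbf x_i)\to p_i(\mathbf x_i)).$$

The second, $K$, also represents an arbitrary set of indefinite facts:

$$D\wedge\forall z\Big(c(z)\to\bigvee_i\exists\mathbf x_i\,(e_i(z,\mathbf x_i)\wedge p_i(\mathbf x_i))\Big).$$

Here $c$, $d_i$ and $e_i$ are new extensional predicates, and $z$ ranges over a new sort of *labels*. Each label satisfying $c$ names a set of atoms, at least one of which is asserted.

### 3.2 Set Expressions and Bases

A *set expression* $\varphi$ is a list of first-order formulas $\varphi_i(\mathbf w,\mathbf x_i)$, $1\le i\le n$, where the length of $\mathbf x_i$ is the arity of $p_i$. By $\varphi(\mathbf w)$ we denote the list of predicate expressions $\lambda\mathbf x_i(p_i(\mathbf x_i)\wedge\varphi_i(\mathbf w,\mathbf x_i))$. Each value of the parameters $\mathbf w$ determines a subset of $\mathit{At}(I)$, called an *instance* of $\varphi$. The *loop formula* of $\varphi$ for a sentence $H$ is the first-order sentence

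$$\forall\mathbf w\big(\mathit{Nonempty}(\varphi(\mathbf w))\to\neg \mathit{NSES}_H(\varphi(\mathbf w))\big).$$

It says that no instance of $\varphi$ is unfounded for $H$, so it holds in all stable models of $H$. Lee and Meng's loop formula of a finite set $Y$ is the special case in which $\varphi_i$ is $\bigwedge Y\wedge\bigvee_{p_i(\mathbf t)\in Y}\mathbf x_i=\mathbf t$.

For a finite set $\Phi$ of set expressions, $\mathit{LF}_H(\Phi)$ is the conjunction of their loop formulas, and an instance of $\Phi$ is an instance of one of its members. A finite set $\Phi$ of set expressions of $\sigma$ is a *base* of $F$ if, in every model of $\Gamma\cup\{F\}$,

- every set unfounded for $F$ includes a nonempty instance of $\Phi$, and
- every nonempty instance of $\Phi$ includes a set unfounded for $F$.

### 3.3 The Main Theorem

**Theorem 1** *For any sentence $F$ and any set $\Gamma$ of assumptions, the following conditions are equivalent:*

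*(a) $\mathrm{SM}[F\wedge K]$ is expressible;*

*(b) $\mathrm{SM}[F\wedge G]$ is expressible for every context $G$;*

*(c) $F$ has a base;*

*(d) there is a finite set $\Phi$ of set expressions of $\sigma$ such that, for every context $G$,*

$$\Gamma\models \mathrm{SM}[F\wedge G]\leftrightarrow F\wedge G\wedge \mathit{LF}_G(\Phi);$$

*(e) there are a sentence $A$ and a finite set $\Psi$ of set expressions, over $\sigma$ and auxiliary predicates, such that every model of $\Gamma$ can be expanded to a model of $A$ and, for every context $G$ not containing the auxiliary predicates,*

$$\Gamma\cup\{A\}\models \mathrm{SM}[F\wedge G]\leftrightarrow F\wedge G\wedge \mathit{LF}_{F\wedge G}(\Psi).$$

In (d), the rules of $F$ have been compiled into $\Phi$, and support is required from the context alone. Condition (e) has the form of Lee and Meng's main theorem, with first-order quantifiers over parameters in place of the second-order quantifier. The substantial implication is from (a) to (c): a first-order description of any form yields definable sets to be checked.

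**Example 1** Let $F$ be $p(x)\leftarrow p(y)$, which finite loop formulas do not capture (Lee & Meng, 2011, Section 4.1). In a model $I$ where $p$ is nonempty, the only unfounded set is $\mathit{At}(I)$. So the set expression $\top$ forms a base.

**Example 2** Let $F$ be (1), and let $\Gamma$ say that $<$ is transitive. The unfounded sets are the nonempty upward closed subsets of $\mathit{At}(I)$. Hence $p(w)\wedge(x=w\vee w<x)$ forms a base. For the context $G=\exists x(q(x)\wedge p(x))$, the equivalence in (d) says that $\mathrm{SM}[F\wedge G]$ is the conjunction of $F$, $G$ and

$$\forall wx\,(p(w)\wedge q(x)\wedge p(x)\to x=w\vee w<x).$$

The auxiliary predicates in (e) serve to select an unfounded subset of each instance of the base. Often no selection is needed.

**Corollary 1** *Assume that, in every model of $\Gamma$, every set unfounded for $F$ includes a minimal one. Then $\mathrm{SM}[F\wedge K]$ is expressible iff (e) holds with no auxiliary predicates, with $A=\top$, and with all nonempty instances of $\Psi$ in models of $\Gamma$ being loops.*

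**Proof**. One direction is contained in Theorem 1. For the other, let $\Phi$ be a base. The two conditions defining a base imply that the minimal unfounded sets are exactly the minimal nonempty instances of $\Phi$. The statement that $F$ holds and $\varphi(\mathbf w)$ is a minimal nonempty instance of $\Phi$ is a first-order condition on $\mathbf w$. Conjoin it to the formulas of each $\varphi\in\Phi$ to obtain $\Psi$. The nonempty instances of $\Psi$ are loops by Lemma 2. Any set unfounded for $F\wedge G$ includes one of them, which is unfounded for $F\wedge G$ by Lemma 4. □

By Lemma 2, the assumption of the corollary holds if $F$ is bounded w.r.t. all models of $\Gamma$. For programs, a weaker condition that permits infinite loops is enough.

**Proposition 1** *If the dependency graph of a disjunctive program w.r.t. $I$ has no infinite simple path, then every unfounded set in $I$ includes a minimal one.*

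The context $K$ in Theorem 1 cannot be replaced by $D$.

**Example 3** Let $F$ be $p(x)\leftarrow p(y),p(z),r(y,z)$, with $r$ extensional and $\Gamma=\emptyset$. Then $\mathrm{SM}[F\wedge D]$ is equivalent to

$$\forall x\big(p(x)\leftrightarrow d(x)\vee\exists yz(d(y)\wedge d(z)\wedge r(y,z))\big).$$

Now let $G$ be $\forall yz(r(y,z)\to p(y)\vee p(z))$. If $p$ holds everywhere, a nonempty set is unfounded for $F\wedge G$ iff it contains exactly one end of each edge of $r$. Odd cycles thus give stable models. A nonprincipal ultraproduct of odd cycles of increasing length is 2-colorable, and so is not stable. By Lemma 3, condition (b) fails.

The sort of labels is used because there may be more indefinite facts than objects. It is unnecessary for the usual safe programs. Suppose that $\Gamma=\emptyset$, that $\sigma$ has no function constants of positive arity, and that $F$ is a quantifier-free program in which every variable of a rule occurs in an atom, other than an equality, that is a conjunct of its body. Labels can then be added to the universe as objects occurring in no true atom of $\sigma$, without affecting the truth of $F$ or its unfounded sets. Splitting each quantifier into one over the old objects and one over the labels turns a first-order description for the one-sorted version of $K$ into one for $K$.

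## 4. Loop Formulas of Finite Sets

We now ask when the original first-order loop formulas suffice. For a single sentence, compactness gives the answer.

**Proposition 2** *Finite loop formulas capture $F$ iff, for some $k$, the set $\Gamma\cup\{F,\mathit{LF}^k_F\}$ entails $\neg \mathit{Unf}_F(\mathbf u)$ in first-order logic, with $\mathbf u$ treated as new constants. In that case $\mathrm{SM}[F]$ is equivalent under $\Gamma$ to $F\wedge \mathit{LF}^k_F$.*

**Proof**. By (2), finite loop formulas capture $F$ iff $\Gamma\cup\{F,\mathit{LF}^1_F,\mathit{LF}^2_F,\dots\}$ entails $\neg \mathit{Unf}_F(\mathbf u)$. Apply compactness, noting that $\mathit{LF}^{k+1}_F$ entails $\mathit{LF}^k_F$. □

So infinitely many loop formulas are never needed, and for recursively enumerable $\Gamma$ a complete theorem prover can confirm every case in which they suffice. With contexts we obtain a structural condition, and here definite facts are an adequate test.

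**Theorem 2** *For any $F$ and $\Gamma$, the following conditions are equivalent:*

*(a) finite loop formulas capture $F\wedge D$;*

*(b) finite loop formulas capture $F\wedge G$ for every context $G$;*

*(c) in every model of $\Gamma$, every set unfounded for $F$ includes a finite one;*

*(d) there is a number $k$ such that, in every model of $\Gamma$, every set unfounded for $F$ includes an unfounded loop with at most $k$ elements.*

*For $k$ as in (d) and every context $G$, $\mathrm{SM}[F\wedge G]$ is equivalent under $\Gamma$ to $F\wedge G\wedge \mathit{LF}^k_{F\wedge G}$.*

**Proof**. By Lemma 4, (d) implies the last assertion and hence (b). Condition (a) is a special case of (b).

*From (a) to (c):* Let $Y$ be unfounded for $F$ in a model $I$ of $\Gamma$. Interpret the predicates $d_i$ by $\mathit{At}(I)\setminus Y$. The sets unfounded for $F\wedge D$ are then the subsets of $Y$ unfounded for $F$. This model is not stable, so by (a) one of these sets is finite.

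*From (c) to (d):* For each $k$, a first-order sentence says that $\mathbf u$ is unfounded and has no unfounded subset with at most $k$ elements. By (c), these sentences are jointly inconsistent with $\Gamma$. By compactness, one of them is inconsistent with $\Gamma$. Finally, a finite unfounded set includes a minimal one, which is a loop by Lemma 2. □

Boundedness w.r.t. all models of $\Gamma\cup\{F\}$ implies (c). The converse fails.

**Example 4** Let $F$ be $p(x)\leftarrow p(f(x)),p(g(x))$, and let $\Gamma$ say that $f$ and $g$ are inverse to each other. Over the integers, with $f$ the successor function and $p$ true everywhere, $F$ is not bounded. Yet (d) holds with $k=2$. Take $p(\xi)$ in an unfounded set $Y$. If the body of the rule for $\xi$ is false, then $\{p(\xi)\}$ is unfounded. Otherwise $Y$ contains an atom $p(\eta)$ of that body. Since $p(\xi)$ belongs to the body of the rule for $\eta$, the set $\{p(\xi),p(\eta)\}$ is unfounded.

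## 5. Conditions on the Dependency Graph

### 5.1 A Converse of the Theorem on Bounded Sentences

The conditions in Theorems 1 and 2 use more information than the dependency graph provides. This is unavoidable. Call a sentence $H$, over $\sigma$ and additional extensional predicates, *subordinate* to $F$ if in every interpretation each edge of the dependency graph of $H$ is an edge of the dependency graph of $F$.

**Theorem 3** *For any $F$ and $\Gamma$, the following conditions are equivalent:*

*(a) $F$ is bounded w.r.t. every model of $\Gamma$;*

*(b) there is a number $k$ such that no path in the dependency graph of $F$ w.r.t. a model of $\Gamma$ visits more than $k$ vertices;*

*(c) there is a number $k$ such that $\mathrm{SM}[H]$ is equivalent under $\Gamma$ to $H\wedge \mathit{LF}^k_H$ for every $H$ subordinate to $F$;*

*(d) $\mathrm{SM}[H]$ is expressible for every $H$ subordinate to $F$.*

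### 5.2 Clark's Equational Theory

In this subsection $\sigma$ consists of the constants occurring in $F$, and all predicates are intensional. Clark's equational theory $\mathrm{CET}_\sigma$ says that the functions are injective and have disjoint ranges, and that no term equals a variable properly contained in it. The *first-order dependency graph* of $F$ has all atoms of $\sigma$, possibly with variables, as its vertices. Its edges are the substitution instances of the pairs $(P,Q)$ such that $P$ depends on $Q$.

Theorem 4 of Lee and Meng (2011) asserts that finite loop formulas capture $F$ under $\mathrm{CET}_\sigma$ if no path in this graph visits infinitely many vertices. As stated, this is incorrect.

**Example 5** Let $F$ be $p(f(x))\leftarrow p(x)$. The edges of its first-order dependency graph lead from $p(f(t))$ to $p(t)$, so there are no infinite paths. Take the integers, with $f$ the successor function and $p$ true everywhere. This is a model of $F$ and $\mathrm{CET}_\sigma$. Its unfounded sets are the nonempty sets closed under predecessor, all of which are infinite. It therefore satisfies every finite loop formula without being stable.

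The example also refutes their Proposition 6 and Corollary 5. The argument given there lifts each finite path to the first-order dependency graph, but these lifts need not combine into an infinite path. The results that we quote from their paper are not affected. A uniform bound repairs the statement, and by Theorem 3 it is the weakest condition on the graph that does so for all subordinate sentences.

**Corollary 2** *For $\Gamma=\mathrm{CET}_\sigma$, the conditions of Theorem 3 hold iff there is a number $k$ such that no path in the first-order dependency graph of $F$ visits more than $k$ vertices.*

**Proof**. Each finite path in the dependency graph w.r.t. a model of $\mathrm{CET}_\sigma$ is the image of a path in the first-order dependency graph under an assignment to the variables (Lee & Meng, 2011, Lemma 14). Taking images does not increase the number of vertices, so the bound implies (b). Conversely, the algebra of all terms with variables, with every atom true, is a model of $\mathrm{CET}_\sigma$ whose dependency graph is the first-order dependency graph. □

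## 6. A Limit on Loop Formulas

One would like to dispense with both contexts and auxiliary predicates, and to prove that an expressible $\mathrm{SM}[F]$ always follows from $F$ and the loop formulas for $F$ of the set expressions of its signature. This is false, and no effective change in the definition of a loop formula makes it true.

A *sound system* assigns to each sentence $F$ a set $S(F)$ of first-order sentences true in all stable models of $F$, in such a way that the relation "$H\in S(F)$" is recursively enumerable. The loop formulas just mentioned form a sound system.

**Theorem 4** *Let $\Gamma=\emptyset$. For every sound system $S$ there is a nondisjunctive program $F$, with one constraint and one unary intensional predicate, such that $F$ has a base and has no stable models, but $\{F\}\cup S(F)$ is satisfiable.*

In particular, the auxiliary predicates in Theorem 1(e) cannot always be avoided. Altogether, each of the following properties implies the next, and none of the implications can be reversed:

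1. $F$ is bounded w.r.t. all models of $\Gamma\cup\{F\}$;
2. finite loop formulas capture $F$ in every context;
3. Theorem 1(e) holds without auxiliary predicates;
4. $F$ has a base;
5. $\mathrm{SM}[F]$ is expressible.

The four separations are given by Example 4, Example 1, Theorem 4 and Example 3, respectively.

## 7. Related Work

Lifschitz and Yang (2013), Fandinno and Lifschitz (2023), and Fandinno, Lifschitz, and Temple (2024) weakened the tightness conditions under which completion describes stable models. Their conditions are sufficient ones and concern the support of single atoms. They use finer information than the graph of Section 2.2, so they do not conflict with Theorem 3. The connection between minimal unfounded sets and loops used in Corollary 1 was developed for finite programs by Gebser, Lee, and Lierler (2011).

The closest exact results characterize first-order expressibility by a uniform bound on a fixpoint iteration. Zhou and Zhang (2017) obtain such a characterization for nondisjunctive programs. Zhang and Zhang (2013) obtain one for disjunctive programs without default negation, using ultraproducts, and give a sufficient condition for programs with negation. Those results concern a program by itself. Theorem 1 concerns a sentence in all contexts, imposes no syntactic restriction on it, and produces loop formulas.

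On finite structures the situation is different. Loop-separable programs are first-order definable there (Chen, Lin, Zhang, & Zhou, 2011), and auxiliary predicates suffice for all nondisjunctive programs (Asuncion, Lin, Zhang, & Zhou, 2012). Our necessity proofs use infinite structures and do not apply in that setting.

The step from (c) to (d) in Theorem 1 is the substitution argument behind Ackermann's lemma (1935) and behind the computation of circumscription for separable formulas (Lifschitz, 1985). The step from (a) to (c) can be read as a converse of that argument. Its back-and-forth construction is adapted from the Chang–Makkai definability theorem (Chang, 1964; Makkai, 1964). Definable bases of upward closed families were studied by Ziegler (1978), and we claim no novelty for this technique. What is added is that the expressibility of stability in the single context $K$ suffices to make it work. Elimination of second-order quantifiers by definable witnesses is studied by Achammer, Hetzl, and Schmidt (2025) and by Wernhard (2017), who notes that its successful cases, unlike those of general elimination, are recursively enumerable. Theorem 4 exploits the same contrast.

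## 8. Conclusion

Loop formulas of definable sets account for every sentence whose stable models remain first-order expressible when facts are added. The original first-order loop formulas account for exactly those among them whose unfounded sets include unfounded loops of uniformly bounded size. Boundedness is the best condition that the dependency graph alone can supply. We do not know whether $K$ can be replaced in Theorem 1 by disjunctive facts with two disjuncts, whether its second sort can always be avoided, or whether the theorem has a counterpart on finite structures.

## Appendix A. Proofs

### A.1 Proof of Theorem 1

The implications from (d) to (b) and from (b) to (a) are immediate. For the implication from (e) to (b), rename the auxiliary predicates apart from $G$ and take $\Theta=\{A,F,G,\mathit{LF}_{F\wedge G}(\Psi)\}$. It remains to derive (d) and (e) from (c), and (c) from (a).

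#### A.1.1 From (c) to (d) and (e)

Let $\Phi$ be a base, and consider a model of $\Gamma$, $F$ and a context $G$. A set unfounded for $F\wedge G$ includes a nonempty instance of $\Phi$, which is unfounded for $G$ by Lemma 4. Conversely, an instance of $\Phi$ that is unfounded for $G$ includes a set unfounded for $F$, which is unfounded for $F\wedge G$ by Lemma 4. This proves (d).

For each $\varphi\in\Phi$, introduce new predicates $s^\varphi_i$ and let $\psi^\varphi$ be the set expression formed by the atoms $s^\varphi_i(\mathbf w,\mathbf x_i)$. Let $\Psi=\{\psi^\varphi\mid\varphi\in\Phi\}$, and let $A$ be

$$F\to\bigwedge_{\varphi\in\Phi}\forall\mathbf w\Big(\mathit{Nonempty}(\varphi(\mathbf w))\to\big(\psi^\varphi(\mathbf w)\le\varphi(\mathbf w)\big)\wedge \mathit{Unf}_F(\psi^\varphi(\mathbf w))\Big).$$

Every model of $\Gamma$ has an expansion satisfying $A$: if $F$ holds, choose an unfounded subset of each nonempty instance. Under $\Gamma\cup\{A\}$, a set unfounded for $F\wedge G$ includes an instance of $\Psi$ that is unfounded for $F$, and hence for $F\wedge G$ by Lemma 4. Since loop formulas hold in stable models, (e) follows.

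#### A.1.2 From (a) to (c)

By Lemma 3, there is a first-order sentence $\theta$ equivalent to $\mathrm{SM}[F\wedge K]$ under $\Gamma$. Suppose that $F$ has no base. We construct a model of $\Gamma\cup\{\theta\}$ that is not stable. Elements of the original sort are called objects. For a label $\zeta$, let $E_\zeta$ be the set of atoms $p_i(\boldsymbol\xi)$ such that $e_i(\zeta,\boldsymbol\xi)$ holds.

*Step 1: Including an unfounded set is a first-order property.* Let $I$ be a model of $\Gamma\cup\{F\}$ and let $X\subseteq \mathit{At}(I)$. Expand $I$ by a single label, make $c$ and the $e_i$ empty, and interpret the $d_i$ by $\mathit{At}(I)\setminus X$. The expansion satisfies $K$. The sets unfounded for $F\wedge K$ in it are the subsets of $X$ unfounded for $F$.

Form $U(\mathbf u)$ from $\neg\theta$ by deleting the quantifiers over labels and replacing equalities between labels by $\top$, atoms with $c$ or $e_i$ by $\bot$, and $d_i(\mathbf t)$ by $p_i(\mathbf t)\wedge\neg u_i(\mathbf t)$. This formula contains only $\mathbf u$ and symbols of $\sigma$. For all $I$ and $X$ as above,

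$$I\models U(X)\quad\text{iff}\quad X\text{ includes a set unfounded for }F. \tag{3}$$

*Step 2: An unfounded set with no definable subset satisfying $U$.* Treat $\mathbf u$ as new constants. Let $\Sigma$ consist of $\Gamma$, $F$, $\mathit{Unf}_F(\mathbf u)$ and the sentences

$$\neg\exists\mathbf w\big((\varphi(\mathbf w)\le\mathbf u)\wedge U(\varphi(\mathbf w))\big) \tag{4}$$

for all set expressions $\varphi$ of $\sigma$.

If $\Sigma$ were unsatisfiable, compactness would give a finite set $\Phi$ such that, in every model of $\Gamma\cup\{F\}$, each unfounded set includes an instance of $\Phi$ satisfying $U$. Conjoining $U(\varphi(\mathbf w))$ to the formulas of each $\varphi\in\Phi$ would then give a base, by (3). So $\Sigma$ has a model.

*Step 3: A stable expansion.* Expand this model by taking its sets unfounded for $F$ as the labels. There is at least one, by $\mathit{Unf}_F(\mathbf u)$. Put $E_\zeta=\zeta$, make $c$ true everywhere, and make the $d_i$ empty. The expansion satisfies $K$, because each $E_\zeta$ is a nonempty set of true atoms. A nonempty set of true atoms is unfounded for $K$ iff it includes no $E_\zeta$. Hence no set is unfounded for both $F$ and $K$, and $\theta$ holds.

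Let $J$ be an $\omega$-saturated elementary extension of the expansion, and let $Y$ be the value of $\mathbf u$ in $J$. Then $J$ satisfies $\Sigma$, $K$ and $\theta$. Moreover, the $d_i$ are empty in $J$ and every $E_\zeta$ is unfounded for $F$ in $J$, since these are first-order statements.

*Step 4: Two extension properties.* For finite tuples of objects of $J$, write $\mathbf a\equiv\mathbf b$ if they satisfy the same formulas of $\sigma$. We claim that whenever $\mathbf a\equiv\mathbf b$:

(i) for every object $\alpha$ there is an object $\beta$ with $\mathbf a\alpha\equiv\mathbf b\beta$;

(ii) for every label $\zeta$ there are $i$, $\boldsymbol\xi$ and $\boldsymbol\eta$ with $\mathbf a\boldsymbol\xi\equiv\mathbf b\boldsymbol\eta$, $p_i(\boldsymbol\xi)\in E_\zeta$ and $p_i(\boldsymbol\eta)\notin Y$.

Property (i) is a standard consequence of $\omega$-saturation. Suppose that (ii) fails for $\zeta$. Then, for each $i$, no tuples $\mathbf x,\mathbf y$ in $J$ satisfy all of

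$$e_i(\zeta,\mathbf x),\qquad \neg u_i(\mathbf y),\qquad \delta(\mathbf a,\mathbf x)\leftrightarrow\delta(\mathbf b,\mathbf y)\quad(\delta\text{ a formula of }\sigma).$$

By saturation, this remains so when $\delta$ is restricted to some finite set $\Delta_i$.

Call a conjunction that contains, for each $\delta\in\Delta_i$, either $\delta$ or its negation a *pattern*. Let $\chi_i(\mathbf w,\mathbf x)$ be the disjunction of the finitely many patterns satisfied by tuples $\mathbf a\boldsymbol\xi$ with $p_i(\boldsymbol\xi)\in E_\zeta$. The empty disjunction is $\bot$. The formulas $\chi_i$ form a set expression $\chi$ of $\sigma$, and

$$E_\zeta\subseteq\chi(\mathbf a),\qquad \chi(\mathbf b)\subseteq Y.$$

The first inclusion holds by construction. For the second, if $\chi_i(\mathbf b,\boldsymbol\eta)$ holds, then $\mathbf b\boldsymbol\eta$ agrees on $\Delta_i$ with some $\mathbf a\boldsymbol\xi$ such that $e_i(\zeta,\boldsymbol\xi)$. By the choice of $\Delta_i$, $u_i(\boldsymbol\eta)$ holds.

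Since $E_\zeta$ is unfounded for $F$, the first inclusion and (3) give $U(\chi(\mathbf a))$. Now $U(\chi(\mathbf w))$ is a formula of $\sigma$ and $\mathbf a\equiv\mathbf b$, so $U(\chi(\mathbf b))$ holds. Together with the second inclusion, this contradicts (4). Thus (ii) holds.

*Step 5: Moving $Y$ by an automorphism.* Choose witnesses for all instances of (i) and (ii). Since the signature is countable, $J$ has a countable elementary substructure $J'$ closed under these choices. Properties (i) and (ii) hold in $J'$. From now on, $Y$ and $E_\zeta$ denote the corresponding sets in $J'$.

Enumerate the objects and the labels of $J'$. Starting with empty tuples, extend a pair $\mathbf a\equiv\mathbf b$ in stages. At stage $m$, use (i) in both directions to put the $m$-th object into both tuples, and then use (ii) for the $m$-th label. The union of the maps $\mathbf a\mapsto\mathbf b$ is an automorphism $\pi$ of the $\sigma$-reduct of $J'$. Let

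$$Z=\{p_i(\boldsymbol\xi)\mid p_i(\pi\boldsymbol\xi)\in Y\}.$$

The set $Y$ is unfounded for $F$, and so is $Z$, because $\pi$ preserves all symbols of $\sigma$. By the uses of (ii), every $E_\zeta$ contains a true atom outside $Z$. As the $d_i$ are empty, $Z$ is also unfounded for $K$. Hence $J'$ is not a stable model of $F\wedge K$, although it satisfies $\Gamma$ and $\theta$. This contradiction proves (c). □

### A.2 Proof of Proposition 1

Let $Y$ be unfounded. By Lemma 2 it includes an unfounded loop. Take a maximal chain $\mathcal C$ of unfounded loops included in $Y$, and let $Z=\bigcap\mathcal C$.

Suppose that $Z$ is empty. Then each finite set is disjoint from some member of $\mathcal C$. We can therefore choose successively $L_0\supseteq L_1\supseteq\cdots$ in $\mathcal C$, atoms $a_j\in L_j$, and paths $P_j$ from $a_j$ to $a_{j+1}$ within $L_j$, so that $L_{j+2}$ is disjoint from $P_j$. Their concatenation is infinite and visits each vertex finitely often. Erasing cycles gives an infinite simple path, a contradiction.

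So $Z$ is nonempty. A ground instance of a rule mentions finitely many atoms in its parts $A$ and $B$, and on these atoms $Z$ agrees with some member of $\mathcal C$. By the criterion at the end of Section 2.1, $Z$ is unfounded. An unfounded proper subset of $Z$ would include an unfounded loop by Lemma 2, contrary to the maximality of $\mathcal C$. □

### A.3 Proof of Theorem 3

*From (a) to (b):* Suppose that (b) fails. For any $m$, take a path in a model of $\Gamma$ that visits $m$ vertices $v_1,\dots,v_m$, listed in the order of their first visits. The part between the first visits to $v_j$ and $v_{j+1}$ stays in $\{v_1,\dots,v_{j+1}\}$, so it can be shortened to at most $j$ edges. The resulting path reaches $v_j$ within $j^2$ steps.

Introduce lists $\mathbf u^0,\mathbf u^1,\dots$ of new predicate constants. Consider the first-order sentences saying that each $\mathbf u^t$ consists of one true atom, that there is an edge from $\mathbf u^t$ to $\mathbf u^{t+1}$, and that at least $j$ of $\mathbf u^0,\dots,\mathbf u^{j^2}$ are distinct. Any finitely many of them are consistent with $\Gamma$. Compactness gives a model of $\Gamma$ w.r.t. which $F$ is not bounded.

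*From (b) to (c):* In a model of $\Gamma$, the dependency graph of $H$ has no infinite simple path and no loop with more than $k$ elements. Apply Lemma 2 to $H$.

*From (c) to (d):* Immediate.

*From (d) to (a):* List as $(P_j(\mathbf z),Q_j(\mathbf z))$ the pairs of intensional atoms such that $P_j$ depends on $Q_j$ in $F$, where $\mathbf z$ lists the variables of the pair. Let $H$ be the conjunction of the universal closures of

$$\begin{aligned}
g_j(\mathbf z,\mathbf z')&\to\big((Q_j(\mathbf z)\to P_j(\mathbf z))\vee(Q_j(\mathbf z')\to P_j(\mathbf z'))\big),\\
h_{il}(\mathbf x,\mathbf x')&\to (p_i(\mathbf x)\vee p_l(\mathbf x'))
\end{aligned}$$

for all $j$, $i$ and $l$, where $g_j$ and $h_{il}$ are new extensional predicates. This sentence is subordinate to $F$.

Let $I$ be a model of $\Gamma$ w.r.t. which $F$ is not bounded. Consider requirements of two forms on a set $Y\subseteq \mathit{At}(I)$:

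- if $a\in Y$, then $b\in Y$ or $b'\in Y$, where $(a,b)$ and $(a,b')$ are edges arising from the same pair $(P_j,Q_j)$;
- $a\notin Y$ or $a'\notin Y$, where $a,a'\in \mathit{At}(I)$.

We allow $b=b'$ and $a=a'$. Given any collection of requirements, expand $I$ by putting one corresponding tuple into $g_j$ or $h_{il}$ for each of them. The expansion satisfies $H$, because all atoms involved are true. By the definition of $\mathit{NSES}$, a nonempty $Y\subseteq \mathit{At}(I)$ is unfounded for $H$ iff it meets the requirements. By Łoś's theorem, the tuples in an ultraproduct of such expansions again encode requirements of these forms.

We construct stable expansions with an ultraproduct that is not stable. By Lemma 3, this refutes (d).

*Case 1: The dependency graph of $F$ w.r.t. $I$ has arbitrarily long simple paths.* For each $m\ge1$, take a simple path $a^m_0,\dots,a^m_m$. Require that $Y$ contain no atom outside $\{a^m_0,\dots,a^m_{m-1}\}$, and that $a^m_t\in Y$ imply $a^m_{t+1}\in Y$ for $t<m$. No nonempty set meets these requirements, so the expansion is stable.

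In a nonprincipal ultraproduct over $m$, let $\alpha_t$ be the atom represented by $(a^m_t)_{m>t}$, for $t=0,1,\dots$. It is well defined because there are finitely many intensional predicates. No requirement of the second form mentions $\alpha_t$, and the only requirement of the first form with premise $\alpha_t$ has conclusion $\alpha_{t+1}$. So $\{\alpha_0,\alpha_1,\dots\}$ is unfounded.

*Case 2: Simple paths have at most $N$ edges, for some $N$.* Erasing cycles from a finite path leaves a vertex in each strongly connected component that it meets. So any path meets at most $N+1$ components. As some path visits infinitely many vertices, some component $C$ is infinite. Distances in $C$ are at most $N$, so some $a\in C$ has infinitely many successors in $C$.

Among these successors choose distinct $b_0,b_1,\dots$ such that all edges $(a,b_t)$ arise from the same pair and all $b_t$ have the same distance $\ell\ge1$ to $a$. For each $v\in C\setminus\{a\}$, choose a successor $v^+\in C$ that is closer to $a$. For odd $m\ge3$, with subscripts taken modulo $m$, require that

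- $Y$ contain no atom outside $C$;
- $v\in Y$ imply $v^+\in Y$, for $v\in C\setminus\{a\}$;
- $a\in Y$ imply $b_t\in Y$ or $b_{t+1}\in Y$, for $t<m$;
- $b_t\notin Y$ or $b_{t+1}\notin Y$, for $t<m$.

A nonempty set meeting the first two requirements contains $a$. By the last two, it would 2-color a cycle of odd length. So the expansion is stable.

In a nonprincipal ultraproduct over odd $m$, the pairs $\{b_t,b_{t+1}\}$ give rise to a graph without cycles, which has a 2-coloring. Let $Y$ be the union of one color class with the ultrapower of the set of vertices of $C$ at distance less than $\ell$ to $a$. Then $Y$ contains $a$ and is closed under $v\mapsto v^+$. It contains exactly one member of each pair, since the members of the pairs have distance $\ell$. Thus $Y$ is unfounded. □

### A.4 Proof of Theorem 4

We use Trakhtenbrot's theorem (1950): the set of sentences with one binary predicate $r$ that have no finite model is not recursively enumerable.

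For a sentence $B$ with the single predicate $r$, let $B^{y,z}$ be its relativization to the interval $y\le x\le z$. Let $C_B$ say that $<$ is a linear order in which every element has an immediate successor, that $p$ holds everywhere, and that

$$\forall x\exists yz\,(x<y\wedge y\le z\wedge B^{y,z}).$$

Let $F_B$ be the following program, where $o$ is an object constant and only $p$ is intensional:

$$\begin{array}{l}
p(o)\\
p(x)\leftarrow p(y),\ x<y\\
p(y)\leftarrow p(x),\ x<y,\ \mathit{not}\ \exists z(x<z\wedge z<y)\\
\leftarrow \mathit{not}\ C_B.
\end{array}$$

Its models are the models of $C_B$. Identify atoms with elements of the universe. A nonempty set is then unfounded iff its complement contains $o$, is downward closed, and is closed under successor.

Suppose that $B$ has no finite model. In a model of $F_B$, for $\xi\ge o$, let $Y_\xi$ be the set of elements greater than all finite iterated successors of $\xi$. It is nonempty, since otherwise every interval $[y,z]$ above $\xi$ would be finite, whereas one of them satisfies $B$. So $Y_\xi$ is unfounded, and $F_B$ has no stable models. Furthermore, the set expression $w\le x$ forms a base. Indeed, every unfounded set is upward closed, and the instance with parameter $\xi$ includes $Y_{\max(\xi,o)}$.

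Suppose instead that $B$ has a model with $m$ elements. Take the natural numbers with their usual order, with $o=0$ and $p$ true everywhere, and place a copy of that model on each block $\{jm,\dots,jm+m-1\}$. This is a stable model of $F_B$. By soundness, $\{F_B\}\cup S(F_B)$ is satisfiable.

If the theorem failed for $S$, then $\{F_B\}\cup S(F_B)$ would be unsatisfiable exactly when $B$ has no finite model. Unsatisfiability of these sets is recursively enumerable by the completeness theorem. This contradicts Trakhtenbrot's theorem. □

## References

Achammer, F., Hetzl, S., & Schmidt, R. A. (2025). Computing witnesses using the SCAN algorithm. arXiv:2506.00163.

Ackermann, W. (1935). Untersuchungen über das Eliminationsproblem der mathematischen Logik. *Mathematische Annalen*, 110.

Asuncion, V., Lin, F., Zhang, Y., & Zhou, Y. (2012). Ordered completion for first-order logic programs on finite structures. *Artificial Intelligence*, 177–179.

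Chang, C. C. (1964). Some new results in definability. *Bulletin of the American Mathematical Society*, 70.

Chang, C. C., & Keisler, H. J. (1990). *Model Theory* (3rd ed.). North-Holland.

Chen, Y., Lin, F., Wang, Y., & Zhang, M. (2006). First-order loop formulas for normal logic programs. In *Proceedings of KR*.

Chen, Y., Lin, F., Zhang, Y., & Zhou, Y. (2011). Loop-separable programs and their first-order definability. *Artificial Intelligence*, 175.

Fandinno, J., & Lifschitz, V. (2023). Positive dependency graphs revisited. *Theory and Practice of Logic Programming*, 23. arXiv:2207.08579.

Fandinno, J., Lifschitz, V., & Temple, N. (2024). Locally tight programs. *Theory and Practice of Logic Programming*, 24. arXiv:2204.10789.

Ferraris, P., Lee, J., & Lifschitz, V. (2006). A generalization of the Lin-Zhao theorem. *Annals of Mathematics and Artificial Intelligence*, 47.

Ferraris, P., Lee, J., & Lifschitz, V. (2011). Stable models and circumscription. *Artificial Intelligence*, 175.

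Gebser, M., Lee, J., & Lierler, Y. (2011). On elementary loops of logic programs. *Theory and Practice of Logic Programming*, 11. arXiv:1012.5847.

Gelfond, M., & Lifschitz, V. (1988). The stable model semantics for logic programming. In *Proceedings of ICLP/SLP*.

Lee, J., & Meng, Y. (2011). First-order stable model semantics and first-order loop formulas. *Journal of Artificial Intelligence Research*, 42. arXiv:1401.3898.

Lifschitz, V. (1985). Computing circumscription. In *Proceedings of IJCAI*.

Lifschitz, V., & Yang, F. (2013). Lloyd-Topor completion and general stable models. *Theory and Practice of Logic Programming*, 13. arXiv:1301.1394.

Lin, F., & Zhao, Y. (2004). ASSAT: Computing answer sets of a logic program by SAT solvers. *Artificial Intelligence*, 157.

Makkai, M. (1964). On a generalization of a theorem of E. W. Beth. *Acta Mathematica Academiae Scientiarum Hungaricae*, 15.

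Trakhtenbrot, B. A. (1950). The impossibility of an algorithm for the decision problem on finite classes. *Doklady Akademii Nauk SSSR*, 70.

Wernhard, C. (2017). The Boolean solution problem from the perspective of predicate logic. arXiv:1706.08329.

Zhang, H., & Zhang, Y. (2013). First-order expressibility and boundedness of disjunctive logic programs. In *Proceedings of IJCAI*.

Zhou, Y., & Zhang, Y. (2017). A progression semantics for first-order logic programs. *Artificial Intelligence*, 250.

Ziegler, M. (1978). Definable bases of monotone systems. In *Logic Colloquium '77*. North-Holland.
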